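\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}_2}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\vcd}{vcd}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Anosov subgroups of maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Anosov subgroup, cohomological dimension, Steenrod squares}

\begin{abstract}
Let $\Gamma$ be a $P_k$-Anosov subgroup of $\SL(d,\R)$, with $d\geq 2k$. Canary and Tsouvalas proved that its virtual cohomological dimension is at most $d-k$, except for four pairs $(d,k)$. We prove a bound on the mod $2$ dimension which depends on the binary expansion of $d-k$. For $k=2$ and $k=4$ it is optimal for every $d$: the maximal dimension is $k+1$ if $d<3k$, and $k(\lfloor d/k\rfloor-1)$ otherwise. For $k=2$ the same holds with integer coefficients. We also describe the extremal case in complex projective space: for $n\geq 2$, a projective Anosov subgroup of $\SL(n+1,\C)$ has dimension $2n$ if and only if it acts as a cocompact lattice on a projective copy of the complex ball.
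\end{abstract}

\maketitle

\section{Introduction}

A finitely generated subgroup $\Gamma$ of $\SL(d,\R)$ is $P_k$-Anosov if the ratio between the $k$-th and the $(k+1)$-th singular values of its elements grows exponentially with their word length. The notion comes from \cite{La, GW}, and one may assume $k\leq d/2$. Such a group is word hyperbolic, and its boundary parametrizes a family of pairwise disjoint projective subspaces of dimension $k-1$ in $\R P^{d-1}$. This limits its size, and raises the problem of finding the largest possible cohomological dimension of $\Gamma$ for given $d$ and $k$.

The basic results are due to R.~Canary and K.~Tsouvalas \cite{CT}. For torsion-free $\Gamma$, they proved:

-- the dimension is at most $d-k$, unless $(d,k)$ is $(2,1)$, $(4,2)$, $(8,4)$ or $(16,8)$, where it is at most $d-k+1$;

-- for $k=1$ and $d\geq 4$, the groups of dimension $d-1$ are those which divide a strictly convex domain.

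Thus the problem is solved for $k=1$. Later restrictions mostly concern $k$ close to $d/2$, full flags, or smaller Lie groups: see \cite{Ts, De, ER, KN}, and, for orthogonal groups, \cite{KMT, Li, LR}. As far as we know, the answer for all $d$ was not available for any $k\geq 2$.

Here we give it for $k=2$ and, with coefficients in $\F$, for $k=4$. In both cases the maximal dimension is
\[
k+1 \quad\mbox{if } 2k\leq d<3k,
\qquad\qquad
k\big(\lfloor d/k\rfloor-1\big)\quad\mbox{if } d\geq 3k
\]
(Theorem~\ref{sharp} and Corollary~\ref{integral}). In particular it stays constant between two consecutive multiples of $k$.

This follows from a bound valid for every $k$ (Theorem~\ref{bound}). Let $\delta$ be the least integer $j>d-2k$ such that $\binom{d-k}{j}$ is odd. Then the mod $2$ dimension of $\Gamma$ is at most $\delta+1$, and it is at most $\delta$ as soon as $\delta>k$.

As in \cite{CT}, we study the union $E$ of the limit subspaces. We compute the Steenrod squares of a cohomology class supported on $E$. This is Thom's method for obstructing embeddings \cite{Th}, and it does not require the boundary of $\Gamma$ to be a manifold. It gives the bound $\delta+1$, through the same binomial condition as in the Hopf--Stiefel theorem on nonsingular bilinear maps \cite{Ho}. That bound is one too large in the cases we want. To improve it, we show that equality forces $E$ to meet every projective subspace of a certain dimension, whereas the second limit map of $\Gamma$ provides one that misses $E$.

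Complex projective Anosov groups are $P_2$-Anosov over $\R$. Among them we determine the groups of maximal dimension: they are the cocompact complex hyperbolic lattices (Theorem~\ref{ball}). This is the complex counterpart of the second result of \cite{CT} quoted above. Related characterizations of the ball start from a divisible domain, either in $\C P^2$ \cite{CS} or with $C^1$ boundary \cite{Zi}. We produce such a domain from the dimension alone, and conclude with classical theorems on holomorphic projective structures.

We do not solve the problem for all $k$. For $k=3$ and $k\geq 5$ we have no reason to think that our bound is optimal in general (see \S~\ref{questions}).

\section{Definitions}

\subsection{Anosov subgroups}\label{anosov}

Let $V=\R^d$ and $1\leq k\leq d/2$. We write $P(V)$ for the projective space, $\Gr_k(V)$ for the Grassmannian, and $\sigma_1(g)\geq\dots\geq\sigma_d(g)$ for the singular values of $g$.

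\begin{defin}
An infinite, finitely generated subgroup $\Gamma$ of $\SL(V)$ is $P_k$-Anosov if there are $A,B>0$ such that
\[
\sigma_k(\gamma)/\sigma_{k+1}(\gamma)\geq A\,e^{B|\gamma|}
\]
for every $\gamma$ in $\Gamma$, where $|\gamma|$ is the word length.
\end{defin}

By \cite{KLP2, BPS}, this is equivalent to the original definition. We will use the following standard facts (see \cite{GW, KLP1, BPS}). The group $\Gamma$ is discrete and word hyperbolic, and there are continuous equivariant \emph{limit maps}
\[
\xi:\partial\Gamma\to\Gr_k(V),\qquad \eta:\partial\Gamma\to\Gr_{d-k}(V)
\]
such that
\begin{equation}\label{transv}
\xi(x)\subset\eta(x),\qquad\qquad \xi(y)\oplus\eta(x)=V\quad\mbox{for } y\neq x.
\end{equation}
In particular $\xi(x)\cap\xi(y)=0$ for $y\neq x$.

The same definitions apply over $\C$ and $\HH$, and $P_1$-Anosov groups are called \emph{projective Anosov}. Restriction of scalars repeats each singular value two or four times. Hence a $P_k$-Anosov subgroup of $\SL(d,\C)$ is $P_{2k}$-Anosov in $\SL(2d,\R)$, and a $P_k$-Anosov subgroup of $\SL(d,\HH)$ is $P_{4k}$-Anosov in $\SL(4d,\R)$.

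\subsection{Dimension}

By Selberg's lemma, $\Gamma$ has a torsion-free subgroup of finite index. We denote its cohomological dimension over $\Z$ by $\vcd\Gamma$, and over $\F$ by $\vcd_2\Gamma$. One has $\vcd_2\Gamma\leq\vcd\Gamma$. For the fundamental group of a closed aspherical manifold, both are the dimension of the manifold.

The cohomology of a compact space always means \v{C}ech cohomology. By Bestvina and Mess \cite{BM},
\begin{equation}\label{BM}
\begin{aligned}
\vcd\Gamma&=1+\max\{\,i:\widetilde H^i(\partial\Gamma;\Z)\neq 0\,\},\\
\vcd_2\Gamma&=1+\max\{\,i:\widetilde H^i(\partial\Gamma;\F)\neq 0\,\}.
\end{aligned}
\end{equation}
From now on, coefficients are in $\F$ unless they are displayed.

\subsection{The integer $\delta(d,k)$}

\begin{defin}
We denote by $\delta=\delta(d,k)$ the least integer $j>d-2k$ such that $\binom{d-k}{j}$ is odd.
\end{defin}

Thus $1\leq\delta\leq d-k$. By the symmetry of binomial coefficients,
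\begin{equation}\label{D}
d-k-\delta=\max\Big\{\,l:\ 0\leq l<k,\ \tbinom{d-k}{l}\mbox{ is odd}\,\Big\}.
\end{equation}

\begin{lem}\label{power}
If $k$ is a power of $2$, then $\delta(d,k)=k(\lfloor d/k\rfloor-1)$.
\end{lem}

\begin{proof}
Write $d-k=qk+r$ with $0\leq r<k$. In $\F[t]$ we have $(1+t)^k=1+t^k$, so $(1+t)^{d-k}\equiv(1+t)^r$ modulo $t^k$. The right-hand side of \eqref{D} is therefore $r$, and $\delta=qk$.
\end{proof}

\subsection{Cohomology with supports}\label{supports}

Put $P=P(V)$, so that $H^*(P)=\F[t]/(t^d)$. Let $E$ be any compact subset of $P$, and write
\[
H^*_E=H^*(P,P\setminus E),\qquad \jmath:H^*_E\to H^*(P)
\]
for the relative singular cohomology and the natural map. For $u$ in $H^*_E$, not necessarily homogeneous, let $\int u$ be the coefficient of $t^{d-1}$ in $\jmath(u)$.

The ring $H^*(E)$ is the direct limit of the $H^*(W)$, where $W$ runs over the open neighborhoods of $E$. By excision $H^*_E=H^*(W,W\setminus E)$. Hence $H^*_E$ is a module over $H^*(E)$, and the total Steenrod square $\Sq=\sum_l\Sq^l$ satisfies $\Sq(ub)=\Sq(u)\Sq(b)$. The map $\jmath$ commutes with $\Sq$ and with multiplication by $t$.

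Poincar\'e--Lefschetz duality \cite[VIII.7]{Do} states that the cap product with the fundamental class is an isomorphism from $H^q(E)$ to $H_{d-1-q}(P,P\setminus E)$. Since we work over a field, it gives:

\begin{lem}\label{duality}
If $b\in H^q(E)$ is nonzero, then $q\leq d-1$, and there is $u\in H^{d-1-q}_E$ such that $\int ub=1$.\qed
\end{lem}

The next lemma is Wu's formula for the projective space. We denote by $[t^r]f$ the coefficient of $t^r$ in a power series $f$, and note that in $\F$
\begin{equation}\label{central}
[t^r]\,(1+t)^{-r-1}=\binom{2r}{r}=
\begin{cases}1&\mbox{if } r=0,\\ 0&\mbox{if } r>0.\end{cases}
\end{equation}

\begin{lem}\label{wu}
For every $u$ in $H^*_E$, we have $\int\Sq(u)\,(1+t)^{-d}=\int u$.
\end{lem}

\begin{proof}
Both sides depend linearly on $\jmath(u)$ alone, so it is enough to check the corresponding identity in $H^*(P)$ for a monomial $t^i$. Put $r=d-1-i$. As $\Sq(t^i)=t^i(1+t)^i$, the left-hand side is $[t^r](1+t)^{-r-1}$. By \eqref{central}, this is $1$ if $i=d-1$ and $0$ otherwise.
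\end{proof}

\section{General properties of families of disjoint subspaces}

No group appears in this section. Let $X$ be a compact metrizable space, and let $\xi:X\to\Gr_k(V)$ be a continuous map such that $\xi(x)\cap\xi(y)=0$ for $x\neq y$. Then $X$ embeds in $\Gr_k(V)$, so its cohomology vanishes in large degrees. Let $m$ be the largest integer with $H^m(X)\neq 0$, and assume $m\geq 1$. Put
\[
E=\bigcup_{x\in X}P(\xi(x))\subset P(V),\qquad c=d-k-m.
\]
Fix a nonzero class $a$ in $H^m(X)$. Since there is no cohomology above degree $m$, we have $\Sq(a)=a$.

\begin{lem}\label{LH}
The set $E$ is an $\R P^{k-1}$-bundle over $X$. If $a$ also denotes the pull-back of $a$, then $a\,t^{k-1}\neq 0$ in $H^{m+k-1}(E)$.
\end{lem}

\begin{proof}
The projective bundle of $\xi$ is compact, and its natural map onto $E$ is continuous and injective. This map is thus a homeomorphism, under which $t$ is the class of the tautological line bundle. Over each open neighborhood of $\xi(X)$ in $\Gr_k(V)$, the Leray--Hirsch theorem says that $1,t,\dots,t^{k-1}$ is a basis of the cohomology of the tautological projective bundle over that of the base. Passing to the direct limit, it is a basis of $H^*(E)$ over $H^*(X)$.
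\end{proof}

By Lemma~\ref{duality}, we have $c\geq 0$, and there is a class $u\in H^c_E$ with
\[
\int u\,a\,t^{k-1}=1.
\]
When $E$ is a submanifold, $c$ is its codimension and $u$ is its Thom class.

\begin{lem}\label{squares}
For $0\leq l<k$, we have
\[
\int\Sq^l(u)\,a\,t^{k-1-l}=\binom{d-k}{l}\mod 2.
\]
\end{lem}

\begin{proof}
Call $s_l$ the left-hand side, and put $S=\sum_{l<k}s_lt^l\in\F[t]$.

Let $0\leq r<k$ and $i=k-1-r$. The class $u\,a\,t^i$ has degree $d-1-r$, so its integral is $1$ if $r=0$ and $0$ otherwise. Its total square is $\Sq(u)\,a\,t^i(1+t)^i$. By Lemma~\ref{wu},
\[
\int u\,a\,t^i=\int\Sq(u)\,a\,t^i\,(1+t)^{i-d}.
\]
A term $\Sq^l(u)\,a\,t^e$ has degree $d-k+l+e$. It contributes to the integral only if $l+e=k-1$, and then it contributes $s_l$. Therefore
\[
[t^r]\Big(S\cdot(1+t)^{k-d}\,(1+t)^{-r-1}\Big)=
\begin{cases}1&\mbox{if } r=0,\\ 0&\mbox{if } 0<r<k.\end{cases}
\]
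The equation of index $r$ determines $s_r$ from $s_0,\dots,s_{r-1}$, so this system has exactly one solution modulo $t^k$. By \eqref{central}, $(1+t)^{d-k}$ is a solution.
\end{proof}

\begin{prop}\label{meets}
We have $m\leq\delta$. If $m=\delta$, then every projective subspace of dimension $d-k-\delta$ of $P(V)$ meets $E$.
\end{prop}

\begin{proof}
Let $l=d-k-\delta$. By \eqref{D} and Lemma~\ref{squares}, $\Sq^l(u)\neq 0$. The squares of a class vanish above its degree. Hence $l\leq c$, that is, $m\leq\delta$.

Assume $m=\delta$, so that $l=c$. Then
\[
0\neq\Sq^c(u)=u\cdot u=u\cdot\jmath(u).
\]
Thus $\jmath(u)$ is the nonzero element $t^c$ of $H^c(P)$. Since $\jmath(u)$ restricts to zero on $P\setminus E$, so does $t^c$. But $t^c$ is nonzero on every projective subspace of dimension $c$. No such subspace is contained in $P\setminus E$.
\end{proof}

\section{The upper bound}

Let $\Gamma$ be a $P_k$-Anosov subgroup of $\SL(V)$, and let $E$ be the union of the $P(\xi(x))$ for $x$ in $\partial\Gamma$. We now use the second limit map.

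\begin{lem}\label{misses}
There is a linear subspace $W$ of $V$, of dimension $d-2k$, such that $P(W)$ is disjoint from $E$.
\end{lem}

\begin{proof}
Fix $x$ in $\partial\Gamma$, and let $W$ be a complement of $\xi(x)$ in $\eta(x)$. Then $W\cap\xi(x)=0$. For $y\neq x$, we have $W\cap\xi(y)\subset\eta(x)\cap\xi(y)=0$ by \eqref{transv}.
\end{proof}

\begin{thm}\label{bound}
Let $\Gamma$ be a $P_k$-Anosov subgroup of $\SL(d,\R)$, with $d\geq 2k$, and let $\delta=\delta(d,k)$. Then $\vcd_2\Gamma\leq\delta+1$. If $\delta>k$, then $\vcd_2\Gamma\leq\delta$.
\end{thm}

\begin{proof}
Put $m=\vcd_2\Gamma-1$. There is nothing to prove if $m=0$. Otherwise, by \eqref{BM}, Proposition~\ref{meets} applies to $X=\partial\Gamma$ with this value of $m$, and gives $m\leq\delta$.

Suppose $m=\delta>k$. Then $d-k-\delta\leq d-2k-1$. The space $P(W)$ of Lemma~\ref{misses} therefore contains a projective subspace of dimension $d-k-\delta$. This subspace misses $E$, contradicting Proposition~\ref{meets}.
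\end{proof}

In the highest dimensions, the choice of coefficients does not matter:

\begin{lem}\label{coefficients}
If $\vcd\Gamma\geq d-k$, then $\vcd_2\Gamma=\vcd\Gamma$.
\end{lem}

\begin{proof}
Fix $x$ in $\partial\Gamma$ and a vector $v\notin\eta(x)$. For $y\neq x$, the subspace $\xi(y)$ meets the affine space $v+\eta(x)$ at a single point $f(y)$, which is nonzero. The map $f$ is continuous and injective. When $y$ tends to $x$, the point $f(y)$ leaves every compact set, since an accumulation point would lie in $\xi(x)\subset\eta(x)$. Hence $f$ extends to an embedding of $\partial\Gamma$ in the sphere $S^{d-k}$.

Let $q=\vcd\Gamma-1\geq d-k-1$. By Alexander duality, $\widetilde H^q(\partial\Gamma;\Z)$ is the reduced homology of the complement in degree $d-k-1-q\leq 0$. It is therefore free abelian, and it is nonzero by \eqref{BM}. By the universal coefficient theorem for compact spaces, its reduction modulo $2$ injects in $\widetilde H^q(\partial\Gamma;\F)$.
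\end{proof}

\begin{cor}\label{divisible}
If $d\geq 2k+2$ and $\vcd\Gamma=d-k$, then $d-k$ is divisible by the least power of $2$ which is at least $k$.
\end{cor}

\begin{proof}
By Lemma~\ref{coefficients}, $\vcd_2\Gamma=d-k>k+1$. Theorem~\ref{bound} gives first $\delta>k$, and then $\delta=d-k$. By \eqref{D}, $\binom{d-k}{l}$ is even for $0<l<k$. The least positive $l$ for which it is odd is the largest power of $2$ dividing $d-k$.
\end{proof}

\begin{rem}
Suppose that $\Gamma$ preserves a quadratic form of signature $(d-k,k)$. The case $\vcd\Gamma=d-k$ then corresponds to compact quotients of a pseudo-Riemannian hyperbolic space, for which Kassel, Morita and Tholozan \cite{KMT} proved a stronger divisibility. Corollary~\ref{divisible} needs no invariant form.
\end{rem}

\section{Subgroups of maximal dimension}

The groups realizing our bound are rank one lattices, acting trivially on a complementary subspace. The first instance of this way of obtaining Anosov subgroups is Barbot's \cite{Ba}, for $\SL(2,\R)$ in $\SL(3,\R)$. Torsion-free cocompact lattices exist in all the groups below, by \cite{Bo}.

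\subsection{The range $d\geq 3k$}\label{large}

Let $k$ be $1$, $2$ or $4$, and let $\K$ be $\R$, $\C$ or $\HH$ accordingly. Put $n=\lfloor d/k\rfloor-1\geq 2$. Let $L$ be $\mathrm{SO}_0(n,1)$, $\mathrm{SU}(n,1)$ or $\mathrm{Sp}(n,1)$. It acts on
\[
V=\K^{n+1}\oplus\R^{d-k(n+1)}
\]
in the standard way on the first summand, and trivially on the second. If $g\in L$ moves the base point of the hyperbolic space over $\K$ by a distance $r$ (suitably normalized), its real singular values are $e^r$ and $e^{-r}$, each with multiplicity $k$, and $1$. Thus $\sigma_k(g)/\sigma_{k+1}(g)=e^r$.

On a cocompact lattice of $L$, the distance $r$ is coarsely proportional to the word length. Such a lattice is therefore $P_k$-Anosov. Its dimension is $kn$.

\subsection{The range $2k\leq d<3k$}\label{small}

Let $k$ be $1$, $2$, $4$ or $8$, and let $L$ be $\SL(2,\R)$, $\SL(2,\C)$, $\SL(2,\HH)$ or $\mathrm{Spin}_0(9,1)$. Its symmetric space is the real hyperbolic space of dimension $k+1$. It acts on $\R^{2k}$, by the standard representation in the first three cases and by a half-spin representation in the last one. The singular values are $e^{r/2}$ and $e^{-r/2}$, each with multiplicity $k$.

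After adding a trivial summand of dimension $d-2k$, we have $\sigma_k/\sigma_{k+1}\geq e^{r/2}$. Cocompact lattices of $L$ are therefore $P_k$-Anosov, of dimension $k+1$.

\subsection{The optimal values}

Put
\[
N(d,k)=
\begin{cases}
k+1&\mbox{if } 2k\leq d<3k,\\
k(\lfloor d/k\rfloor-1)&\mbox{if } d\geq 3k.
\end{cases}
\]

\begin{thm}\label{sharp}
Let $k$ be a power of $2$ and $d\geq 2k$. Every $P_k$-Anosov subgroup $\Gamma$ of $\SL(d,\R)$ satisfies $\vcd_2\Gamma\leq N(d,k)$.

If $k$ is $1$, $2$ or $4$, equality holds for the fundamental group of some closed negatively curved manifold, for every $d$. The same is true if $k=8$ and $d<24$.
\end{thm}

\begin{proof}
By Lemma~\ref{power}, we have $\delta=k$ if $d<3k$, and $\delta=N(d,k)>k$ if $d\geq 3k$. The inequality is then Theorem~\ref{bound}. The examples are those of \S~\ref{large} and \S~\ref{small}.
\end{proof}

\begin{cor}\label{integral}
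The largest value of $\vcd\Gamma$ for a $P_2$-Anosov subgroup $\Gamma$ of $\SL(d,\R)$ is $3$ if $d=4$ or $5$, it is $d-2$ if $d\geq 6$ is even, and it is $d-3$ if $d\geq 7$ is odd.

For $P_4$-Anosov subgroups, it is $N(d,4)$ whenever $d\equiv 0$ or $1$ modulo $4$.
\end{cor}

\begin{proof}
By Lemma~\ref{coefficients}, $\vcd\Gamma\leq\max(\vcd_2\Gamma,\,d-k-1)$. In all the cases listed, $N(d,k)\geq d-k-1$.
\end{proof}

\begin{rem}
The examples built on $\K=\HH$ are quaternionic, hence complex, representations. By restriction of scalars, Theorem~\ref{sharp} therefore gives two more optimal bounds. For $P_2$-Anosov subgroups of $\SL(d,\C)$, the maximum of $\vcd_2$ is $N(2d,4)$. For projective Anosov subgroups of $\SL(d,\HH)$, the maximum of $\vcd$ is $N(4d,4)$.
\end{rem}

\section{The complex projective case}

In this section $n\geq 2$, and $\Gamma$ is a projective Anosov subgroup of $\SL(n+1,\C)$. We view $\xi(x)$ as a point and $\eta(x)$ as a hyperplane of $\C P^n$, and put $\Lambda=\xi(\partial\Gamma)$. By \eqref{transv},
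\begin{equation}\label{onepoint}
\eta(x)\cap\Lambda=\{\xi(x)\}.
\end{equation}
Corollary~\ref{integral} gives $\vcd\Gamma\leq 2n$.

\begin{thm}\label{ball}
Let $\Gamma$ be a projective Anosov subgroup of $\SL(n+1,\C)$, with $n\geq 2$. Then $\vcd\Gamma=2n$ if and only if the image of $\Gamma$ in $\mathrm{PGL}(n+1,\C)$ is conjugate to a cocompact lattice of $\mathrm{PU}(n,1)$.
\end{thm}

One implication is contained in \S~\ref{large}. For the other, assume $\vcd\Gamma=2n$. Choose a torsion-free subgroup $\Gamma_0$ of finite index in $\Gamma$. It embeds in $\mathrm{PGL}(n+1,\C)$.

\begin{lem}\label{separates}
The set $\C P^n\setminus\Lambda$ is disconnected. One of its components, $O$, contains $\eta(x)\setminus\{\xi(x)\}$ for every $x$. The union $U$ of the other components is relatively compact in an affine chart.
\end{lem}

\begin{proof}
By \eqref{BM} and duality,
\[
H_1(\C P^n,\C P^n\setminus\Lambda;\Z)=H^{2n-1}(\Lambda;\Z)\neq 0.
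\]
Since $H_1(\C P^n;\Z)=0$, the complement of $\Lambda$ is disconnected.

By \eqref{onepoint}, each set $\eta(x)\setminus\{\xi(x)\}$ avoids $\Lambda$. As $n\geq 2$, these sets are connected, and any two of them meet. They thus lie in a single component $O$. In particular, the nonempty open set $U$ meets no hyperplane $\eta(x)$.

The contragredient representation is also projective Anosov, with the roles of $\xi$ and $\eta$ exchanged. Applying to it what we have just proved, we find a hyperplane $H$ of $\C P^n$ containing no point $\xi(x)$. It is connected and meets the hyperplanes $\eta(x)$, so it is contained in $O$. The closure of $U$ lies in $U\cup\Lambda$, and is therefore disjoint from $H$.
\end{proof}

We need the convergence property of Anosov groups \cite{KLP1}: if $\gamma_j\to x$ and $\gamma_j^{-1}\to y$ in $\Gamma\cup\partial\Gamma$, then $\gamma_j$ tends to the constant map $\xi(x)$, uniformly on compact subsets of $\C P^n\setminus\eta(y)$. The cocompactness below is obtained by Sullivan's expansion argument \cite{Su}.

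\begin{lem}\label{cocompact}
The action of $\Gamma_0$ on $U$ is free, properly discontinuous and cocompact.
\end{lem}

\begin{proof}
The set $U$ is invariant, and avoids $\Lambda$ and all the $\eta(y)$. Properness follows from the convergence property, and freeness from the absence of torsion.

Equip $\C P^n$ with the Fubini--Study metric. Given $x$ in $\partial\Gamma$, take a sequence $(\gamma_j)$ in $\Gamma_0$ following a geodesic ray to $x$. After extraction, $\gamma_j^{-1}\to y$ and $\gamma_j^{-1}x\to x'$, with $x'\neq y$. Near $\xi(x')$, the holomorphic maps $\gamma_j$ converge uniformly to a constant, so their derivatives tend to zero. For large $j$, the derivative of $\gamma_j^{-1}$ therefore expands all vectors by a factor at least $2$ near $\xi(x)$.

By compactness of $\Lambda$, there is $\varepsilon>0$ with the following property. If $z\in U$ is at distance $r<\varepsilon$ from $\Lambda$, some $\gamma\in\Gamma_0$ expands by a factor at least $2$ on the ball $B(z,r)$. The image of this ball avoids $\Lambda$ and contains $B(\gamma z,2r)$, so $\gamma z$ is at distance at least $2r$ from $\Lambda$. By iteration, every orbit in $U$ meets the compact set of points of $U$ at distance at least $\varepsilon$ from $\Lambda$.
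\end{proof}

Recall that a flat holomorphic projective structure is an atlas with values in $\C P^n$ and transition maps in $\mathrm{PGL}(n+1,\C)$. Let $Z$ be a compact complex manifold of dimension $n\geq 2$. We use two published results.

-- If $Z$ has ample canonical bundle and a flat holomorphic projective structure, then its universal covering is biholomorphic to the ball. Indeed, $Z$ is K\"ahler--Einstein by Aubin and Yau \cite{Au, Ya}, and this metric has constant holomorphic sectional curvature by Kobayashi and Ochiai \cite{KO}.

-- If $Z$ is covered by the ball, then the only flat holomorphic projective structure on $Z$ is the one given by the inclusion of the ball in $\C P^n$ (Mok and Yeung \cite{MY}; see also \cite{Kl}).

\begin{proof}[End of the proof of Theorem~\ref{ball}]
Let $\Omega$ be a component of $U$, and let $\Gamma_\Omega$ be its stabilizer in $\Gamma_0$. By Lemma~\ref{cocompact}, $Z=\Gamma_\Omega\backslash\Omega$ is a compact complex manifold. It has a flat holomorphic projective structure whose developing image is $\Omega$.

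By Lemma~\ref{separates}, $\Omega$ is a bounded domain of $\C^n$. Its Bergman kernel gives a metric of positive curvature on the canonical bundle of $Z$, which is therefore ample. By the two results above, after a projective change of coordinates, $\Omega$ is the unit ball. Then $\Gamma_\Omega$ is a cocompact lattice of $\mathrm{PU}(n,1)$.

It remains to see that all of $\Gamma$ preserves $\Omega$. The sphere $\partial\Omega$ is contained in $\Lambda$. If $\xi(x)\in\partial\Omega$, the hyperplane $\eta(x)$ passes through $\xi(x)$ and avoids $\Omega$, so it is the complex tangent hyperplane at this point. Since $n\geq 2$, these tangent hyperplanes cover $\C P^n\setminus\Omega$. Every point of $\Lambda$ thus lies on one of them, and belongs to $\partial\Omega$ by \eqref{onepoint}.

Hence $\Lambda=\partial\Omega$ and $U=\Omega$. The image of $\Gamma$ is then a discrete subgroup of $\mathrm{PU}(n,1)$ containing a cocompact lattice.
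\end{proof}

\section{Open questions}\label{questions}

Theorem~\ref{bound} uses only the existence of limit maps satisfying \eqref{transv}, and not their equivariance. Going further for general $k$ may well require the dynamics of $\Gamma$.

\medskip\noindent{\bf Question 1.} {\em What is the largest dimension of a $P_3$-Anosov subgroup of $\SL(d,\R)$? Can it be $d-3$ for arbitrarily large $d$?}

\medskip
By Corollary~\ref{divisible}, the value $d-3$ requires $d\equiv 3$ modulo $4$ when $d\geq 8$.

\medskip\noindent{\bf Question 2.} {\em For $d\equiv 2$ or $3$ modulo $4$, can a $P_4$-Anosov subgroup of $\SL(d,\R)$ have $\vcd\Gamma>N(d,4)$?}

\medskip
Such a group would have $\vcd\Gamma>\vcd_2\Gamma$. In particular, it would not be virtually the fundamental group of a closed aspherical manifold.

\medskip\noindent{\bf Question 3.} {\em For $n\geq 2$, is every $P_2$-Anosov subgroup of $\SL(2n+2,\R)$ of dimension $2n$ virtually isomorphic to a lattice of $\mathrm{PU}(n,1)$?}

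\medskip
Theorem~\ref{ball} gives a positive answer when the subgroup preserves a complex structure on $\R^{2n+2}$.

\end{document}
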